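# Calderón–Zygmund operators for Jacobi expansions in every dimension, with $L^p$ bounds uniform in the dimension and the type parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Sjögren proved that the Riesz transforms of all orders, the imaginary powers, the Poisson maximal operator and the mixed square functions of one-dimensional Jacobi expansions are Calderón–Zygmund operators. We prove this in every dimension and for all admissible type parameters. Our main result is that the $L^p$ norms of these operators, $1<p<\infty$, are bounded independently of the dimension and of the parameters, as long as the parameters stay away from $-1$. This includes the full tensor of Riesz transforms of any order, and parameters for which the curvature is unbounded below. We also show that the corresponding uniform weak type $(1,1)$ bound for the Riesz transforms holds exactly for orders one and two.

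## 1. Introduction

### 1.1. Setting

Let $d\ge1$, $\alpha,\beta\in(-1,\infty)^d$ and $X=(0,\pi)^d$. Let $\mu$ be the probability measure on $X$ proportional to
$$\prod_{j=1}^d\Big(\sin\frac{\theta_j}2\Big)^{2\alpha_j+1}\Big(\cos\frac{\theta_j}2\Big)^{2\beta_j+1}d\theta .$$
Put $\delta_j=\partial/\partial\theta_j$ and
$$L_j=-\delta_j^2-\frac{\alpha_j-\beta_j+(\alpha_j+\beta_j+1)\cos\theta_j}{\sin\theta_j}\,\delta_j,\qquad L=\sum_jL_j,\qquad J=L+\kappa,$$
where $\kappa\ge0$ is arbitrary. The operator of [NS2] is the case $d=1$, $\kappa=(\alpha+\beta+1)^2/4$.

By a *polynomial* we mean a polynomial in the variables $x_j=\sin^2(\theta_j/2)$. Products of Jacobi polynomials form an orthogonal basis of eigenfunctions, which defines the self-adjoint realizations of $L$ and $J$. If $\kappa=0$, powers of $J$ are defined to vanish on constants. Set $T_t=e^{-tL}$ and $P_t=e^{-t\sqrt J}$.

The tensor $\nabla^Nf=(\delta_{i_1}\cdots\delta_{i_N}f)$ takes values in the Hilbert space $H_N=(\mathbb C^d)^{\otimes N}$. We consider the operators
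$$J^{-i\gamma}\quad(\gamma\in\mathbb R\setminus\{0\}),\qquad R_N=\nabla^NJ^{-N/2}\quad(N\ge1),\qquad P_*f=\sup_{t>0}|P_tf|,$$
$$g_{M,N}(f)=\Big(\int_0^\infty|t^{M+N}\partial_t^M\nabla^NP_tf|^2\,\frac{dt}t\Big)^{1/2}\quad(M,N\ge0,\ M+N\ge1).\tag{1}$$
As in [NS2], we regard them as linear operators with values in a Banach space $\mathbb B$. This space is $\mathbb C$, $H_N$, $C[0,\infty]$ and $L^2(t^{2M+2N-1}dt;H_N)$, respectively.

Let $V(\theta,\varrho)$ be the $\mu$-measure of the Euclidean ball with centre $\theta$ and radius $\varrho$. A *Calderón–Zygmund operator* is a bounded operator $L^2(\mu)\to L^2(\mu;\mathbb B)$ that is given off the support of $f$ by a kernel $\mathcal K$ satisfying
$$\|\mathcal K(\theta,\varphi)\|\le\frac C{V(\theta,|\theta-\varphi|)},\qquad 
\|\mathcal K(\theta,\varphi)-\mathcal K(\theta',\varphi)\|\le\frac{|\theta-\theta'|}{|\theta-\varphi|}\,\frac C{V(\theta,|\theta-\varphi|)}$$
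for $|\theta-\varphi|>2|\theta-\theta'|$, together with the analogous smoothness estimate in $\varphi$.

### 1.2. The best previous results

* For $d=1$, the operators (1) are Calderón–Zygmund operators. Nowak and Sjögren [NS2] proved this for $\alpha,\beta\ge-1/2$, and Nowak, Sjögren and Szarek [NSS] for $\alpha,\beta>-1$. The constants depend on $\alpha,\beta$.
* For $N=1$ and $\alpha_j,\beta_j\ge-1/2$, there are $L^p$ bounds independent of $d,\alpha,\beta$. They are due to Nowak and Sjögren [NS1] for single components of $R_1$, and to Wróbel [W2] for the vector.
* For all admissible parameters, Wróbel [W1] proved dimension-free bounds for single components of $R_1$, and for single higher-order transforms involving one variable. The constants depend on the parameters of that variable.
* Following Ouyang, Spector and Stockdale [OSS], Chen, Jiang, Li and Li [CJLL] proved a universal weak type $(1,1)$ bound for first-order Riesz transforms on Dirichlet spaces with a local differential calculus. This gives uniform bounds for $R_1$ when $1<p\le2$.
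* Uniform $L^p$ bounds for the operators without spatial derivatives follow from Stein's general theory [St].

### 1.3. Results

**Theorem 1.** Let $d\ge1$, $\alpha,\beta\in(-1,\infty)^d$ and $\kappa\ge0$. Let $\mathcal T$ be any of the operators (1).

(a) $\mathcal T$ is a Calderón–Zygmund operator on $(X,\mu,|\cdot|)$.

(b) Let $0<\varepsilon\le1$ and $1<p<\infty$. If $\alpha_j,\beta_j\ge-1+\varepsilon$ for all $j$, then
$$\|\mathcal Tf\|_{L^p(\mu)}\le C\|f\|_{L^p(\mu)},$$
where $C$ depends only on $p$, $\varepsilon$ and the relevant indices $M,N,\gamma$. In particular, $C$ is independent of $d,\alpha,\beta,\kappa$.

Part (a) contains the main theorem of [NS2] and its extension to all parameters. It gives the usual bounds with $A_p$ weights.

The main advance is part (b) for $N\ge1$. To my knowledge, the bound for $R_1$ with $p>2$ is new when parameters below $-1/2$ are allowed. For $N\ge2$ the uniform bound is new even on the range $\alpha_j,\beta_j\ge-1/2$. We do not optimize the dependence on $p$.

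The next theorem gives the limits of this uniformity.

**Theorem 2.**

(a) The dependence on $\varepsilon$ in Theorem 1(b) for $R_N$ can be removed if and only if $N=1$ and $p\le2$.

(b) For $N=1,2$, the weak type $(1,1)$ norm of $R_N$ is bounded in terms of $\varepsilon$ alone.

(c) For $N\ge3$, this norm tends to infinity as $d\to\infty$, however $\alpha,\beta,\kappa$ are chosen. It also tends to infinity when $d=1$, $\alpha=\beta\to\infty$ and $\kappa\le(2\alpha+1)^2$.

The case $N=1$ of (b) is known [CJLL]. By (c), the uniform $L^p$ bounds for $N\ge3$ cannot be obtained by interpolation from a uniform weak type $(1,1)$ bound.

**Corollary 3.** Let $\mathcal L=-\sum_j(y_j\partial_j^2+(\alpha_j+1-y_j)\partial_j)$ be the Laguerre operator, with $\alpha_j\ge-1+\varepsilon$, and let $\widetilde\nabla=(\sqrt{y_j}\,\partial_j)_j$. For polynomials $f$ in $y$, $N\ge1$ and $1<p<\infty$,
$$\|\widetilde\nabla^Nf\|_p\le C(p,N,\varepsilon)\|\mathcal L^{N/2}f\|_p\quad\text{in }L^p\Big((0,\infty)^d,\prod_jy_j^{\alpha_j}e^{-y_j}dy\Big).$$

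Dimension-free Laguerre bounds were known for half-integer $\alpha$ [GLLNU], and for $N=1$ with $\alpha_j\ge-1/2$ [MS].

### 1.4. Method

The proofs in [NS1, W2] use the nonnegativity of the curvature
$$[\delta,\delta^*]=\frac{2\alpha+1}{4\sin^2(\theta/2)}+\frac{2\beta+1}{4\cos^2(\theta/2)}.$$
This function is unbounded below if $\min(\alpha,\beta)<-1/2$. We instead write $T_t$ as a mixture of Bernstein–Durrmeyer operators, and estimate these at complex points (Section 2). The resulting pointwise bounds tensorize (Section 3). An integration by parts then shows that the commutator of $\delta^n$ and $L$ is square summable over scales (Section 4).

In Sections 2–5, constants depend only on $\varepsilon$ and on fixed exponents and orders of differentiation. We may take the input functions to be real.

## 2. One-dimensional estimates

Let $d=1$. Write
$$a=\alpha+1\ge\varepsilon,\quad b=\beta+1\ge\varepsilon,\quad\Lambda=a+b,\quad s=\sin\theta,\quad K=2/\varepsilon.$$
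We regard functions interchangeably as functions of $\theta$ and of $x=\sin^2(\theta/2)$. In the variable $x$, the measure $\mu$ is the Beta$(a,b)$ law and $\delta=\sqrt{x(1-x)}\,\partial_x$. The eigenvalues of $L$ are $\lambda_n=n(n+\Lambda-1)$.

The Bernstein–Durrmeyer operators are $D_mf(x)=\sum_{l=0}^m\int_0^1k_l(x,y)f(y)\,dy$, where
$$k_l(x,y)=\frac{m!\,\Gamma(m+\Lambda)}{l!\,(m-l)!\,\Gamma(a+l)\Gamma(b+m-l)}\,x^l(1-x)^{m-l}y^{a+l-1}(1-y)^{b+m-l-1}.$$
They are positive and symmetric in $L^2(\mu)$, and $D_m1=1$.

The representation in the next lemma is classical in population genetics [Ta, EG]. We include a proof.

**Lemma 4.** For each $t>0$ there is a random integer $m_t\ge0$ such that $T_tf=\mathbb E\,D_{m_t}f$ for all polynomials $f$. Moreover,
$$\mathbb E\frac{m_t}{m_t+\Lambda}=e^{-\Lambda t},\qquad \sup_{0<t\le1}\mathbb E\,e^{qtm_t}\le C_q\quad(q>0).\tag{2}$$

*Proof.* The $n$-th moment of Beta$(a+l,b+m-l)$ is $(a+l)_n/(m+\Lambda)_n$. Averaging over the binomial distribution of $l$, we see that $D_mx^n$ has degree at most $n$, and that its coefficient of $x^n$ is
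$$e_{m,n}=\frac{m(m-1)\cdots(m-n+1)}{(m+\Lambda)_n}\in[0,1].$$
By symmetry, $D_m$ multiplies the $n$-th Jacobi polynomial by $e_{m,n}$. A direct computation gives
$$\lambda_m(e_{m-1,n}-e_{m,n})=-\lambda_ne_{m,n}\qquad(m\ge1).\tag{3}$$

Let $E_i$ be independent standard exponential variables. Put $S_m=\sum_{i\ge m}E_i/\lambda_i$ and $m_t=\#\{m\ge1:S_m>t\}$. Restricting the sums to $i\le m_0$ gives the Markov chain that starts at $m_0$ and jumps from $m$ to $m-1$ at rate $\lambda_m$. By (3), the expectation of $e_{\cdot,n}$ for this chain at time $t$ is $e^{-\lambda_nt}e_{m_0,n}$. Letting $m_0\to\infty$ gives $\mathbb E\,e_{m_t,n}=e^{-\lambda_nt}$. This proves the representation. The case $n=1$ is the first formula in (2).

Since $\lambda_i\ge i(i-1)$, we have for $m\ge2$
$$\mathbb P(m_t\ge m)\le e^{-\lambda_mt/2}\prod_{i\ge m}\Big(1-\frac{\lambda_m}{2\lambda_i}\Big)^{-1}\le\exp\Big(-\lambda_m\Big(\frac t2-\frac1{m-1}\Big)\Big).$$
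For $t\le1$ and $y\ge5$, take $m=\lceil y/t\rceil$. This gives $\mathbb P(tm_t\ge y)\le e^{-y(y-1)/4}$, and the second part of (2) follows. ∎

A polynomial is an entire function of $\theta$. For $z\in\mathbb C$ we have $|\sin\frac z2|^2+|\cos\frac z2|^2=\cosh(\operatorname{Im}z)$. We can therefore define $z^*\in[0,\pi]$ by
$$\Big(\sin\frac{z^*}2,\cos\frac{z^*}2\Big)=\frac{(|\sin\frac z2|,|\cos\frac z2|)}{\sqrt{\cosh(\operatorname{Im}z)}}.$$
The map $z\mapsto z^*$ is Lipschitz on the strip $|\operatorname{Im}z|\le1$ and fixes each point of $[0,\pi]$.

**Lemma 5.** For polynomials $f$ and $z\in\mathbb C$,
$$|D_mf(z)|\le\cosh^m(\operatorname{Im}z)\,D_m|f|(z^*),$$
$$|\delta D_mf(z)|\le K\Big(\frac m{m+\Lambda}\Big)^{1/2}\cosh^m(\operatorname{Im}z)\,D_m|\delta f|(z^*).$$

*Proof.* Each $k_l$ is a monomial of degree $2m$ in $\sin\frac z2$ and $\cos\frac z2$. This gives the first estimate.

For the second, let $m\ge1$, and let $f_l$ be the integral of $f$ against Beta$(a+l,b+m-l)$. Then
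$$\partial_xD_mf=m\sum_{l=0}^{m-1}\binom{m-1}lx^l(1-x)^{m-1-l}(f_{l+1}-f_l).$$
Integration by parts gives
$$f_{l+1}-f_l=\frac{\Gamma(m+\Lambda)}{\Gamma(a+l+1)\Gamma(b+m-l)}\int_0^1f'(y)\,y^{a+l}(1-y)^{b+m-l-1}dy.$$
Inserting $\delta=\sqrt{x(1-x)}\,\partial_x$ in both variables, we obtain
$$\delta D_mf(x)=\sum_{l=0}^{m-1}\eta_l\int_0^1\sqrt{k_lk_{l+1}}\,(x,y)\,\delta f(y)\,dy,\qquad \eta_l^2=\frac{l+1}{a+l}\cdot\frac{m-l}{b+m-l-1}.\tag{4}$$

Both factors of $\eta_l^2$ are at most $1/\varepsilon$. By symmetry, assume $a\ge b$. If $a\ge1$, the first factor is at most $m/(a+m-1)\le4m/(m+\Lambda)$. If $a<1$, then $1\le3m/(m+\Lambda)$. In both cases $\eta_l^2\le K^2m/(m+\Lambda)$.

The function $\sqrt{k_lk_{l+1}}$ is again a monomial of degree $2m$ in $\sin\frac\theta2$ and $\cos\frac\theta2$, so (4) extends to complex $z$. Take absolute values, pass to $z^*$, and use $2\sqrt{k_lk_{l+1}}\le k_l+k_{l+1}$. ∎

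Lemmas 4 and 5 give, on $[0,\pi]$ and for all $t>0$,
$$|\delta T_tf|\le K\,T_t|\delta f|.\tag{5}$$
By approximation, this holds for every $f$ that is $C^1$ in $x\in[0,1]$. Wang's interpolation argument [Wa] now yields a Harnack inequality.

**Lemma 6.** For $\rho>1$, continuous $F\ge0$ and $\theta,\theta'\in[0,\pi]$,
$$(T_tF(\theta'))^\rho\le\exp\Big(\frac{\rho K^2|\theta-\theta'|^2}{4(\rho-1)t}\Big)\,T_t(F^\rho)(\theta).$$

*Proof.* We may assume that $F$ is a strictly positive polynomial. Put $u=T_{t-\sigma}F$ and $v=|\theta-\theta'|/t$. Let $\Psi(\sigma)$ be the value of $T_\sigma(u^\rho)$ at the point $\theta'+\sigma(\theta-\theta')/t$. By (5),
$$\Psi'\ge T_\sigma\big(\rho(\rho-1)u^{\rho-2}|\delta u|^2-Kv\rho u^{\rho-1}|\delta u|\big)\ge-\frac{\rho K^2v^2}{4(\rho-1)}\Psi.$$
Integrate over $0\le\sigma\le t$. ∎

For a fixed $r\in(1,2]$, and in any dimension, write
$$[F]_t=(T_t|F|^r)^{1/r}.$$

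**Proposition 7.** Let $f$ be a polynomial, $0<t\le1$ and $h=\delta T_tf/s$. There is $c=c(r)>0$ such that, for all $n\ge0$,
$$|\delta^nT_tf|\le Ct^{-n/2}[f]_t,\qquad|\delta^{n+1}T_tf|\le Ct^{-n/2}[\delta f]_t,\tag{6}$$
$$|\delta^nh|\le C\,\frac{e^{-c\Lambda t}\,t^{-n/2}}{s+\sqrt t}\,[\delta f]_t.\tag{7}$$

*Proof.* Let $\rho=\sqrt r$ and $|z-\theta|\le\sqrt t$. Then $\cosh(\operatorname{Im}z)\le e^{t/2}$. Lemmas 4 and 5, together with the Hölder and Jensen inequalities, give
$$|\delta T_tf(z)|\le K\Big\|\Big(\frac{m_t}{m_t+\Lambda}\Big)^{1/2}\Big\|_{L^{2\rho'}(\mathbb P)}\big\|e^{tm_t/2}\big\|_{L^{2\rho'}(\mathbb P)}\big(T_t|\delta f|^\rho(z^*)\big)^{1/\rho}.$$
By (2), the product of the two norms is at most $Ce^{-\Lambda t/(2\rho')}$. Since $|z^*-\theta|\le C\sqrt t$, Lemma 6 gives
$$|\delta T_tf(z)|\le Ce^{-c\Lambda t}[\delta f]_t(\theta).\tag{8}$$
In the same way, $|T_tf(z)|\le C[f]_t(\theta)$. Cauchy's estimates now prove (6).

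The function $h=\frac12\partial_xT_tf$ is a polynomial, hence entire. Consider the circle with centre $\theta$ whose radius is $\sqrt t/4$ if $\min(\theta,\pi-\theta)\ge\sqrt t/2$, and $\sqrt t$ otherwise. On this circle,
$$|\sin z|\ge\tfrac2\pi\operatorname{dist}(z,\pi\mathbb Z)\ge\tfrac1{3\pi}(s+\sqrt t).$$
Thus (7) follows from (8) and Cauchy's estimates. ∎

## 3. Tensorization

Now let $d$ be arbitrary. Write $T_t^j=e^{-tL_j}$ and $\widehat T_t^j=\prod_{i\ne j}T_t^i$. For multi-indices $k$ put $\delta^k=\prod_j\delta_j^{k_j}$. Then
$$\sum_{|k|=n}|\delta^kf|^2\le|\nabla^nf|^2\le n!\sum_{|k|=n}|\delta^kf|^2.$$
By (5), Minkowski's inequality and $r\le2$,
$$|\nabla T_tf|\le KT_t|\nabla f|,\qquad\sum_j[\delta_jf]_t^2\le[\nabla f]_t^2.\tag{9}$$

**Lemma 8.** Let $0<t\le1$, let $n\ge0$, and let $f$ be a polynomial.

(i) $|\nabla^nT_tf|\le Ct^{-n/2}[f]_t$.

(ii) Let $S$ be a linear operator in the $j$-th variable such that $|Su|\le w\,(T_t^j|\delta_ju|^r)^{1/r}$ for all one-variable polynomials $u$, where $w=w(\theta_j)$. Then
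$$\Big(\sum_{|k|=n,\ k_j=0}|\delta^k\widehat T_t^jSf|^2\Big)^{1/2}\le Ct^{-n/2}\,w\,[\delta_jf]_t.$$

(iii) $|\nabla^{n+1}T_tf|\le Ct^{-n/2}[\nabla f]_t$.

*Proof.* (i) Fix $\theta$ and $t$. Let $\nu_j$ be the probability measure representing $u\mapsto T_t^ju(\theta_j)$. Put $\nu=\bigotimes_j\nu_j$ and $q=r'\ge2$. By (6), for $m\ge1$ there are functions $\xi_{j,m}$ such that
$$t^{m/2}\delta_j^mT_t^ju(\theta_j)=\int u\,\xi_{j,m}\,d\nu_j,\qquad\|\xi_{j,m}\|_{L^q(\nu_j)}\le C.$$
Taking $u=1$ shows that they have mean zero. Put $\xi_{j,0}=1$ and $\xi^k=\prod_j\xi_{j,k_j}$. By duality and Hölder's inequality, it suffices to prove
$$\Big\|\sum_{|k|=n}c_k\xi^k\Big\|_{L^q(\nu)}^2\le C\sum_{|k|=n}|c_k|^2.\tag{10}$$

We use induction on $n$, the case $n=0$ being trivial. Group the terms according to the last nonzero coordinate of $k$. The sum becomes $\sum_j\Delta_j$, with $\Delta_j=\sum_{m=1}^n\xi_{j,m}Y_{j,m}$. Here $Y_{j,m}$ is a sum of the same type, of degree $n-m$, in the variables with index less than $j$.

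The $\Delta_j$ are martingale differences. Burkholder's inequality, Minkowski's inequality and independence give
$$\Big\|\sum_j\Delta_j\Big\|_q^2\le C\sum_j\|\Delta_j\|_q^2\le C\sum_{j,m}\|Y_{j,m}\|_q^2.$$
Each $c_k$ occurs in exactly one $Y_{j,m}$, so (10) follows from the induction hypothesis.

(ii) Fix $\theta_j$ and apply (i) in the other variables. Then use $\widehat T_t^j|Sf|^r\le w^rT_t|\delta_jf|^r$.

(iii) Apply (ii) with $S=\delta_j^mT_t^j$ and with $n+1-m$ in place of $n$. By (6) we may take $w=Ct^{-(m-1)/2}$. Sum the squares over $j$ and $1\le m\le n+1$, and use (9). ∎

## 4. The commutator estimate

We return briefly to $d=1$. Put
$$\zeta=a-b+\Lambda\cos\theta,\qquad ZH=-s\,\delta H-\zeta H.$$
If $\varpi$ is the density of $\mu$, then $\delta(s\varpi)=\zeta\varpi$, and $s\varpi$ vanishes at both endpoints. Hence
$$\langle ZH,w\rangle=\langle sH,\delta w\rangle\qquad(H,w\in C^1[0,\pi]).\tag{11}$$
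Also $Lu=Z(\delta u/s)$ for polynomials $u$. It follows that, in every dimension, $\langle Lu,w\rangle=\langle\nabla u,\nabla w\rangle$ for polynomials $u$ and all $w\in C^1(\overline X)$.

With $c$ as in (7), define
$$\omega(\theta,t)=\frac{s\sqrt t}{s^2+t}+\sqrt t+\Lambda te^{-c\Lambda t}.$$
Uniformly in $\theta$ and $\Lambda$,
$$\int_0^1\omega(\theta,t)^2\,\frac{dt}t\le C.\tag{12}$$

**Lemma 9.** For $n\ge1$ and $0<t\le1$ there are linear operators $A_t^n,B_t^n$ such that, for all polynomials $f,w$,
$$\langle\delta^nLT_tf,w\rangle=\langle A_t^nf,\delta w\rangle+\langle B_t^nf,w\rangle,$$
$$|A_t^nf|\le Ct^{-n/2}[\delta f]_t,\qquad|B_t^nf|\le C\omega\,t^{-(n+1)/2}[\delta f]_t.$$

*Proof.* Write $Q=[\delta f]_t$ and $h=\delta T_tf/s$. Call an expression that is linear in $f$ *admissible* if it is a sum of terms of the following two kinds:

* terms $ZH$ with $H\in C^1[0,\pi]$ and $s|H|\le Ct^{-n/2}Q$;
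* terms bounded by $C\omega t^{-(n+1)/2}Q$.

By (11), it suffices to show that $\delta^nLT_tf=\delta^nZh$ is admissible. Leibniz' rule gives
$$\delta^nZh=Z\delta^nh-n\cos\theta\,\delta^nh-\sum_{i=2}^n\binom ni(\delta^is)\,\delta^{n+1-i}h-\sum_{i=1}^n\binom ni(\delta^i\zeta)\,\delta^{n-i}h.$$
By (7), the term $Z\delta^nh$ is admissible. The first sum is bounded by $Ct^{-n/2}Q$, so it is admissible because $\omega\ge\sqrt t$. In the second sum, $|\delta\zeta|=\Lambda s$ and $|\delta^i\zeta|\le\Lambda$. By (7) this sum is bounded by $C\Lambda e^{-c\Lambda t}t^{-(n-1)/2}Q$, which is admissible.

It remains to treat $H=\cos\theta\,\delta^nh$. By (7),
$$|H|+\sqrt t\,|\delta H|\le C\frac{e^{-c\Lambda t}t^{-n/2}}{s+\sqrt t}\,Q.\tag{13}$$
Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $H_0=\chi(\theta/\sqrt t)H$ and $H_\pi=\chi((\pi-\theta)/\sqrt t)H$. On the support of $H-H_0-H_\pi$ we have $s\ge\sqrt t/\pi$, and hence $\sqrt t/(s+\sqrt t)\le C\omega$. So this part is admissible.

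Since $2a=\zeta+\Lambda(1-\cos\theta)$,
$$2aH_0=-ZH_0-s\,\delta H_0+\Lambda(1-\cos\theta)H_0.$$
The first term is admissible by (13). On the support of $H_0$ we have $\theta\le\sqrt t$. The other two terms are therefore bounded by
$$C\Big(\frac s{\sqrt t}+\Lambda te^{-c\Lambda t}\Big)t^{-(n+1)/2}Q\le C\omega\,t^{-(n+1)/2}Q.$$
As $a\ge\varepsilon$, the function $H_0$ is admissible. The same argument applies to $H_\pi$, using $2b=-\zeta+\Lambda(1+\cos\theta)$. ∎

## 5. Proof of Theorem 1(b)

We use two standard facts about symmetric Markov semigroups. Their constants do not depend on the semigroup.

**(F1)** The maximal operator, the vertical square functions of every order and the imaginary powers of the generator are bounded on $L^p$ for $1<p<\infty$ [St, Chapters III–IV].

**(F2)** For $1<p,q<\infty$ and any $\sigma$-finite measure space $\Omega$, the maximal operator $T_*F=\sup_t|T_tF|$, applied for each point of $\Omega$, is bounded on $L^p(\mu;L^q(\Omega))$. This follows from Rota's dilation theorem and the $L^q$-valued Doob inequality; see [Xu].

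Fact (F1) covers $J^{-i\gamma}$, $P_*$ and $g_{M,0}$. Indeed, let $\tau$ be the flip of the second variable on $X\times\{\pm1\}$. Then $J$ is the restriction of the Markov generator $L+\frac\kappa2(I-\tau)$ to functions that are odd in that variable.

From now on $N\ge1$. By density we may assume that $f$ is a polynomial. Fix $r$ with $1<r<\min(p,2)$.

### 5.1. The first-order square function

**Lemma 10.** The square function $\mathcal Gf=(\int_0^\infty|\nabla T_tf|^2dt)^{1/2}$ satisfies $\|\mathcal Gf\|_p\le C\|f\|_p$ for $1<p<\infty$. The same holds for $\ell^2$-valued $f$.

*Proof.* This is Stein's argument [St, Chapter II], with (9) in place of a curvature assumption. Write $u=T_tf$.

Let $p\le2$. Any polynomial is a difference of two strictly positive polynomials whose $L^p$ norms exceed its own by arbitrarily little. So assume $f>0$. We have $(\partial_t+L)u^p=-p(p-1)u^{p-2}|\nabla u|^2$, and therefore
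$$p(p-1)\int_0^\infty\!\!\int u^{p-2}|\nabla u|^2\,d\mu\,dt\le\|f\|_p^p.$$
Also $(\mathcal Gf)^2\le(T_*f)^{2-p}\int_0^\infty u^{p-2}|\nabla u|^2dt$. Hölder's inequality and (F1) give the claim.

Let $p\ge4$. Take a polynomial $\phi\ge0$ of norm one in $L^{(p/2)'}$, and put $w=T_t\phi$ and $I=\int_0^\infty\!\int|\nabla u|^2w\,d\mu\,dt$. By (9), $|\nabla T_{2t}f|^2\le K^2T_t|\nabla u|^2$. Hence $\int(\mathcal Gf)^2\phi\,d\mu\le2K^2I$. On the other hand,
$$\frac d{dt}\int u^2w\,d\mu=-2\int|\nabla u|^2w\,d\mu-4\int u\,\nabla u\cdot\nabla w\,d\mu.$$
Since $(p/2)'\le2$, the first case applies to $\phi$, and we get
$$2I\le\int f^2\phi\,d\mu+4\int T_*f\;\mathcal Gf\;\mathcal G\phi\,d\mu\le\|f\|_p^2+C\|f\|_p\|\mathcal Gf\|_p.$$
Take the supremum over $\phi$. Since $\mathcal Gf$ is bounded for a polynomial $f$, the claim follows.

Interpolation gives the range $2<p<4$. The Khintchine–Kahane inequality gives the $\ell^2$-valued statement. ∎

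Put
$$U_t=[\nabla T_tf]_t,\qquad\mathcal Sf=\Big(\int_0^1U_t^2\,dt\Big)^{1/2}.$$
Apply (F2), with exponents $p/r$ and $2/r$, to the family $|\nabla T_tf|^r$. Together with Lemma 10, this gives
$$\|\mathcal Sf\|_p\le C\|\mathcal Gf\|_p\le C\|f\|_p.\tag{14}$$
Lemma 8(iii) gives
$$|\nabla^{n+1}T_{2t}f|\le Ct^{-n/2}U_t\qquad(0<t\le1).\tag{15}$$

The spectral gap of $L$ is $\min_j(\alpha_j+\beta_j+2)\ge2\varepsilon$. By interpolation, $\|T_t(f-\int f\,d\mu)\|_p\le2e^{-c't}\|f\|_p$ with $c'=c'(p,\varepsilon)>0$. Lemma 8(i) at time $1$ then gives
$$\|\nabla^NT_{2t}f\|_p\le Ce^{-c't}\|f\|_p\qquad(t\ge1).\tag{16}$$

### 5.2. Mixed square functions

Let $\psi(y)=(4\pi)^{-1/2}ye^{-y^2/4}$ and $\psi_{M,N}(y)=y^{M+N}\psi^{(M)}(y)$. Subordination gives
$$t^{M+N}\partial_t^M\nabla^NP_tf=\int_0^\infty\psi_{M,N}(t/\sqrt\sigma)\,e^{-\kappa\sigma}\sigma^{N/2}\nabla^NT_\sigma f\,\frac{d\sigma}\sigma.\tag{17}$$
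The function $\psi_{M,N}$ belongs to $L^1\cap L^2(dy/y)$. For $\sigma\le2$ use Young's inequality on the multiplicative group, followed by (15). For $\sigma>2$ use Minkowski's inequality. The result is
$$g_{M,N}(f)\le C\mathcal Sf+C\int_1^\infty t^{N/2-1}|\nabla^NT_{2t}f|\,dt.$$
Now (14) and (16) give the required bound.

### 5.3. Riesz transforms

If $\kappa>0$, then $\kappa J^{-1}$ is a contraction on $L^p$. By the binomial series, $(LJ^{-1})^{1/2}=(I-\kappa J^{-1})^{1/2}$ has norm at most $2$. We may therefore assume $\kappa=0$.

Put $\Phi_t=(\delta^kT_{2t}f)_{|k|=N}$. Then
$$(\delta^kL^{-N/2}f)_{|k|=N}=\frac{2^{N/2}}{\Gamma(N/2)}\int_0^\infty t^{N/2-1}\Phi_t\,dt.$$
The range $t\ge1$ is controlled by (16).

Let $g=(g_k)_{|k|=N}$ be a vector of polynomials, and put $W_t=T_tg$. Write $g=W_t+\int_0^tLW_\sigma\,d\sigma$, and integrate by parts in $t$ in the term containing $W_t$. This gives
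$$\begin{aligned}\int_0^1t^{N/2-1}\langle\Phi_t,g\rangle\,dt={}&\frac2N\langle\Phi_1,W_1\rangle+\int_0^1t^{N/2-1}\int_0^t\langle\nabla\Phi_t,\nabla W_\sigma\rangle\,d\sigma\,dt\\&+\frac2N\int_0^1t^{N/2}\langle\nabla\Phi_t,\nabla W_t\rangle\,dt\\&+\frac4N\int_0^1t^{N/2}\sum_{|k|=N}\sum_j\langle\delta^kL_jT_{2t}f,T_tg_k\rangle\,dt.\end{aligned}\tag{18}$$

The first term is at most $C\|f\|_p\|g\|_{p'}$ in absolute value, by (16). By (15), $t^{N/2}|\nabla\Phi_t|\le CU_t$. The Cauchy–Schwarz inequality and Hardy's inequality in $L^2(dt)$ therefore bound the second and third terms by
$$C\int\mathcal Sf\;\mathcal Gg\,d\mu.\tag{19}$$

In the last term of (18), a summand with $k_j=0$ equals $\langle\delta_j\delta^kT_{2t}f,\delta_jT_tg_k\rangle$. The total contribution of these summands is again bounded by (19).

Suppose now that $k_j=n\ge1$. Let $k'$ be $k$ with its $j$-th entry replaced by $0$. Apply Lemma 9 to $T_tf$ in the $j$-th variable. We get
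$$\langle\delta^kL_jT_{2t}f,T_tg_k\rangle=\langle A_{k,j},\delta_jT_tg_k\rangle+\langle B_{k,j},T_tg_k\rangle,$$
where $A_{k,j}=\delta^{k'}\widehat T_t^jA_t^nT_tf$ and $B_{k,j}=\delta^{k'}\widehat T_t^jB_t^nT_tf$.

Let $\omega_j=\omega(\theta_j,t)$ be formed with the parameters $\alpha_j,\beta_j$. Sum over $k'$ by Lemma 8(ii), then over $j$ by (9), and finally over $1\le n\le N$. This yields
$$\sum_k\sum_{j:\,k_j\ge1}\Big(|A_{k,j}|^2+\frac t{\omega_j^2}|B_{k,j}|^2\Big)\le Ct^{-N}U_t^2.$$
Thus the $A$-terms contribute at most (19). By the Cauchy–Schwarz inequality, the $B$-terms contribute at most
$$C\int\mathcal Sf\,\Big(\sum_k\sum_{j:\,k_j\ge1}\int_0^1\omega_j^2\,|T_tg_k|^2\frac{dt}t\Big)^{1/2}d\mu\le C\int\mathcal Sf\,\Big(\sum_k(T_*g_k)^2\Big)^{1/2}d\mu.\tag{20}$$
Here we used (12) and the fact that each $k$ has at most $N$ nonzero entries.

By (14), Lemma 10 and (F2), both (19) and (20) are at most $C\|f\|_p\|g\|_{p'}$. Duality completes the proof. ∎

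## 6. Proof of Theorem 1(a)

In this section constants may depend on $d,\alpha,\beta,\kappa$. The $L^2$ bounds were proved above. For $P_*$, the values lie in $C[0,\infty]$ when $f$ is a polynomial, and hence almost everywhere for all $f\in L^2$ by the maximal inequality.

For $0<\varrho\le\operatorname{diam}X$,
$$V(\theta,\varrho)\simeq\prod_j\varrho\,(\theta_j+\varrho)^{2\alpha_j+1}(\pi-\theta_j+\varrho)^{2\beta_j+1}.$$
Consequently there are $c_1,c_2>0$ such that
$$(\varrho'/\varrho)^{c_1}\lesssim V(\theta,\varrho')/V(\theta,\varrho)\lesssim(\varrho'/\varrho)^{c_2}\qquad(\varrho\le\varrho'\le\operatorname{diam}X).\tag{21}$$

Call a family of kernels $F_t$, $0<t\le1$, *Gaussian* if
$$|F_t(\theta,\varphi)|\le CV(\theta,\sqrt t)^{-1}e^{-c|\theta-\varphi|^2/t}$$
for some $C,c>0$. By (21), this notion is symmetric in $\theta$ and $\varphi$. The kernel $G_t$ of $T_t$ is Gaussian. For $d=1$ and all $\alpha,\beta>-1$ this is proved in [CKP, Section 7], and the general case follows by taking products.

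If $F_t$ is Gaussian, then the inequality $|\theta-y|^2+|y-\varphi|^2\ge\frac12|\theta-\varphi|^2$ and (21) give
$$T_t\big(|F_t(\cdot,\varphi)|^2\big)(\theta)\le CV(\varphi,\sqrt t)^{-2}e^{-c|\theta-\varphi|^2/t}.$$
Now $G_{3t}$ is obtained from $G_t$ by applying $T_t$ in each of the two variables. Using Lemma 8(i) with $r=2$, once in each variable, we conclude that
$$t^{(n+l)/2}\,\nabla_\theta^n\nabla_\varphi^lG_t\quad\text{is Gaussian for all }n,l\ge0.\tag{22}$$
The lemma applies because Jacobi polynomials and their derivatives grow at most polynomially in the degree, so the series for $G_t$ converges uniformly with all derivatives. The same series gives
$$|\nabla_\theta^n\nabla_\varphi^l(G_t-1)|\le Ce^{-ct}\qquad(t\ge1).\tag{23}$$

Each operator in (1) has the form $\int_0^\infty m(\sigma)\otimes\nabla^NT_\sigma f\,d\sigma$, with $\|m(\sigma)\|\le C\sigma^{N/2-1}$ in the appropriate norm:

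* For $R_N$, take $m(\sigma)=\sigma^{N/2-1}e^{-\kappa\sigma}/\Gamma(N/2)$.
* For $g_{M,N}$, and for $P_*$ with $M=N=0$, take $m(\sigma)=\big(\sigma^{-1-M/2}\psi^{(M)}(t/\sqrt\sigma)e^{-\kappa\sigma}\big)_{t>0}$.
* For $J^{-i\gamma}$, take $N=0$ and $m(\sigma)=\sigma^{i\gamma-1}e^{-\kappa\sigma}/\Gamma(i\gamma)$. The integral is understood as the limit of the formula for $J^{-z}$ as $z\to i\gamma$ with $\operatorname{Re}z>0$. When $\kappa=0$, it is applied to $f-\int f\,d\mu$.

Define
$$\mathcal K=\int_0^1m(\sigma)\otimes\nabla_\theta^NG_\sigma\,d\sigma+\int_1^\infty m(\sigma)\otimes\nabla_\theta^N(G_\sigma-1)\,d\sigma+e.$$
Here $e=0$ if $N\ge1$. If $N=0$, then $e=\int_1^\infty m(\sigma)\,d\sigma$, except that $e=-1/\Gamma(1+i\gamma)$ for the imaginary powers with $\kappa=0$.

For the Poisson operators, the integral defining $e$ is taken pointwise in $t$. It is continuous on $[0,\infty)$, and differs from $\partial_t^Me^{-t\sqrt\kappa}$ by $O(e^{-t^2/8})$ as $t\to\infty$. So $e\in\mathbb B$ in all cases.

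By (22) and (23), the first two integrals in $\mathcal K$ converge absolutely, uniformly away from the diagonal. Fubini's theorem and dominated convergence show that $\mathcal K$ represents the operator off the support of $f$.

Finally, let $\varrho=|\theta-\varphi|$ and $l\in\{0,1\}$. Then
$$\|\nabla_{\theta,\varphi}^l\mathcal K(\theta,\varphi)\|\le C+C\int_0^1\frac{e^{-c\varrho^2/\sigma}}{\sigma^{l/2}V(\theta,\sqrt\sigma)}\,\frac{d\sigma}\sigma\le\frac C{\varrho^lV(\theta,\varrho)}.$$
For the last step, split the integral at $\sigma=\varrho^2$ and use (21). Since $X$ is convex, integrating the gradient bound along segments gives the smoothness estimates. ∎

## 7. Proofs of Theorem 2 and Corollary 3

If $u\in\operatorname{Dom}J^{N/2}$, approximation by polynomials and the $L^2$ bounds show that $u\in W^{N,2}_{\rm loc}(X)$ and $R_NJ^{N/2}u=\nabla^Nu$.

### Proof of Theorem 2(b)

We use the obstacle method of [OSS, CJLL], which goes back to Brézis and Strauss [BS]; see also [BSD]. The only input specific to our setting is the uniform bound on $A=\|R_N\|_{2\to2}$.

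Put $H=J^{N/2}$. For $N=1,2$, the semigroup $e^{-tH}$ is contractive on $L^1$. Let $f\in L^2$ be real and let $\lambda>\|f\|_1$. Consider the functional
$$u\mapsto\tfrac12\|H^{1/2}u\|_2^2+\lambda\|u\|_1-\langle f,u\rangle.$$
It is convex and lower semicontinuous on $L^2$. It is coercive by the spectral gap and the condition $\lambda>\|f\|_1$. Let $u$ be a minimizer.

Since $\|\cdot\|_1$ is continuous on $L^2$, the sum rule for subdifferentials applies. It shows that $u\in\operatorname{Dom}H$, and that $g=f-Hu$ satisfies $|g|\le\lambda$, with $g=\lambda\operatorname{sgn}u$ on $\{u\ne0\}$.

Put $w=\operatorname{sgn}g$. Then $\langle u-e^{-tH}u,w\rangle\ge\|u\|_1-\|e^{-tH}u\|_1\ge0$, so $\langle Hu,w\rangle\ge0$. Hence $\|g\|_1\le\|f\|_1$, and in particular $\mu\{u\ne0\}\le\|f\|_1/\lambda$.

We have $R_Nf=R_Ng+\nabla^Nu$, and $\nabla^Nu=0$ almost everywhere on $\{u=0\}$. Therefore
$$\mu\{|R_Nf|>A\lambda\}\le\mu\{u\ne0\}+\lambda^{-2}\|g\|_2^2\le2\|f\|_1/\lambda.$$
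For $\lambda\le\|f\|_1$ this bound is trivial. So the weak type norm on real functions is at most $2A$. ∎

### Proof of Theorem 2(a)

For $N=1$ we have $A\le1$. Interpolation then gives bounds independent of $\varepsilon$ for $1<p\le2$.

Conversely, take $d=1$, $\kappa=0$, $\alpha=\beta=-1+\varepsilon$ and $f=\cos\theta$. Then $Lf=2\varepsilon f$. As $\varepsilon\to0$, we have $\|\cos\theta\|_p\simeq1$ and $\|\sin\theta\|_p\simeq\varepsilon^{1/p}$. Thus $\|R_N\|_{p\to p}\gtrsim\varepsilon^{1/p-N/2}$. This is unbounded unless $N=1$ and $p\le2$. ∎

### Proof of Theorem 2(c)

We reduce to the Laplacian with drift, for which a threshold at order two was found by Li and Sjögren [LS].

Let $A$ now denote the weak type norm of $R_N$. The formula $J^{1/2}w=(4\pi)^{-1/2}\int_0^\infty(w-e^{-tJ}w)t^{-3/2}dt$ gives $\|J^{1/2}w\|_1\le C_0\|w\|_1^{1/2}\|Jw\|_1^{1/2}$, with an absolute constant $C_0\ge1$. Hence, for $u\in C_c^\infty(X)$,
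$$\|\nabla^Nu\|_{1,\infty}\le C_0A\,\|J^{\lfloor N/2\rfloor}u\|_1^{1/2}\,\|J^{\lceil N/2\rceil}u\|_1^{1/2}.\tag{24}$$
This inequality involves only differential operators. It is preserved under rescaling of the variables and of the measure. It also passes to limits when the coefficients and densities converge in $C^\infty_{\rm loc}$.

Suppose that $A$ stays bounded along a sequence of either kind in the statement. We claim that (24) then holds, with a finite constant, for $\mathcal D=-\partial_y^2-\partial_y$ on $(\mathbb R,e^ydy)$.

*The case $d\to\infty$.* For each $d$, zoom in at an interior point of $X$. This gives (24) for $-\Delta$ on $\mathbb R^d$, with the same $A$. Restrict to radial functions, for which $|\nabla^Nu|$ dominates the $N$-th radial derivative, and write the radius as $d+y$. The radial part of $-\Delta$ tends to $\mathcal D$, and the density $(1+y/d)^{d-1}$ tends to $e^y$.

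*The case $d=1$, $n=2\alpha+1\to\infty$.* Substitute $\theta=n^{-1}+n^{-2}y$. Then $n^{-4}J\to\mathcal D$, and the density $(\sin\theta/\sin n^{-1})^n$ tends to $e^y$.

This proves the claim. Now take $u=e^{-y}\phi(y/R)$, where $R\ge1$ and $\phi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. Since $\mathcal D(e^{-y}v)=e^{-y}(v'-v'')$, we have $\|\mathcal D^mu\|_{L^1(e^ydy)}=O(R^{1-m})$.

The right side of (24) is thus $O(R^{1-N/2})$, which tends to $0$ for $N\ge3$. The left side is bounded below, because $|u^{(N)}|=e^{-y}$ on $[-1,1]$. This is a contradiction. ∎

### Proof of Corollary 3

We use the classical limit from Jacobi to Laguerre polynomials, as in [NU]. Take $\kappa=0$ and $\beta_j=b-1$, put $y_j=bx_j$, and let $b\to\infty$. Then
$$b^{-1/2}\delta_j=\sqrt{y_j(1-y_j/b)}\,\partial_{y_j}.$$
The eigenvalues and monic eigenpolynomials of $L/b$ converge to those of $\mathcal L$. Hence $(L/b)^{N/2}f\to\mathcal L^{N/2}f$ coefficientwise for every fixed polynomial $f(y)$.

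The densities of $\mu$ in the variable $y$ converge to the normalized Laguerre density, and are dominated by a constant times $\prod_jy_j^{\alpha_j}e^{-y_j/2}$. Apply Theorem 1(b), and pass to the limit by Fatou's lemma on the left and dominated convergence on the right. ∎
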